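# Wide hollow polytopes by rounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Codenotti and Santos on the asymptotic lattice width of hollow convex bodies, lattice polytopes and lattice simplices. The proof rests on the inequality $\lceil qt\rceil\le\lceil t\rceil$ for $t>-1$ and $0<q<1$, and on one join construction. It replaces both of their constants, $1.138\ldots$ and $1.0099\ldots$, by $2$. A separate short argument gives the constant $2$ for empty simplices as well.

## 1. Results and previous work

A convex body $K\subset\mathbb R^d$ is a compact convex set with nonempty interior. It is *hollow* if its interior contains no point of $\mathbb Z^d$. Its *width* is the least length of the interval $f(K)$, over all nonzero integer linear functionals $f$. A lattice simplex is *empty* if its only lattice points are its vertices.

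Let $w_c(d)\ge w_p(d)\ge w_s(d)\ge w_e(d)$ be the suprema of the widths, in dimension $d$, of hollow convex bodies, hollow lattice polytopes, hollow lattice simplices and empty simplices. Limits are taken in $[0,\infty]$.

**Theorem 1.** *The limits $L_*=\lim_{d\to\infty}w_*(d)/d$ exist for $*\in\{c,p,s\}$, and*
$$L_c=L_p\ \ge\ L_s\ \ge\ 2 .$$

**Previous work.** The main theorem of Codenotti and Santos [CS, Theorem 1.6] states that these limits exist, that $L_c=L_p\ge(2+\sqrt2)/3$, and that $L_s\ge102/101$. Their proof takes direct sums of two special examples. One is a tetrahedron whose width is certified by families of rational paths. The other is derived from an empty $4$-simplex of width $4$ found by computer.

Mayrhofer, Schade and Weltge [MSW] proved $w_c(d)\ge2d-O(\sqrt d)$ using non-lattice simplices. Their constant $2$ is still the best known for convex bodies; see [LRR], which proves $w_c(d)=O(d\sqrt{\log d})$. For lattice simplices, the best published constant I know is $1/\operatorname{arcsinh}(1)=1.1346\ldots$. It is due to Doolittle, Katthän, Nill and Santos [DKNS], whose simplices are empty.

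**What is new.**

* *A shorter proof.* Sections 2–4 prove Theorem 1 without using any cited result. The simplex in Lemma 2 is a slightly shrunken member of the family in [MSW], and the idea for bounding its width is theirs. After shrinking, hollowness follows from one rounding inequality. This removes their cycle lemma, summations by parts, boundedness argument and vertex computation.
* *Lattice simplices.* Lemma 3 uses the pigeonhole argument for direct sums ([CS, Theorem 2.2], [AB]), but takes a join instead. It therefore turns any hollow rational simplex into a hollow lattice simplex, whereas [CS] needs one with a lattice vertex. It also handles all large dimensions at once. This gives $w_s(d)\ge2d-O(d^{2/3})$.
* *Empty simplices.* Theorem 5 shows that $\lim w_e(d)/d=L_s\ge2$. This answers negatively the question in [DKNS] of whether this limit equals, or is close to, $1/\operatorname{arcsinh}(1)$.

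Corollary 4 and the appendix also recover the three low-dimensional existence statements of [CS].

## 2. A wide hollow simplex

**Lemma 2.** *For all integers $n>m\ge2$ there is a hollow simplex $P\subset\mathbb R^{n-1}$ such that $mP$ is a lattice simplex of width $(2m-1)(n-m)$.*

*Proof.* Put $q=1-1/m$ and read indices modulo $n$. Define a linear map $T$ of $\mathbb R^n$ and an $(n-1)$-simplex $U$ by
$$(Tu)_i=u_i-q\,u_{i-1},\qquad U=\Big\{u\in\mathbb R^n:\ u_i\ge-1\text{ for all }i,\ \ \sum_i u_i=-m\Big\}.$$
The map $T$ is invertible, since $Tu=0$ gives $u_i=q^nu_i$. So $P=T(U)$ is an $(n-1)$-simplex in the hyperplane $\sum_i x_i=-1$. Dropping the last coordinate identifies this hyperplane with $\mathbb R^{n-1}$ and its integer points with $\mathbb Z^{n-1}$. The vertices of $U$ are $(n-m)e_i-(1,\dots,1)$ and $mT$ is an integer matrix, so $mP$ is a lattice simplex.

*Hollowness.* We have $\lceil qt\rceil\le\lceil t\rceil$ for every $t>-1$: this is clear for $t\ge0$, and otherwise both sides are $0$. Suppose $x=Tu$ is an interior lattice point of $P$. Then all $u_i>-1$, so
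$$\lceil u_i\rceil=x_i+\lceil q\,u_{i-1}\rceil\le x_i+\lceil u_{i-1}\rceil .$$
Summing over $i$ gives $0\le\sum_i x_i=-1$, a contradiction.

*Width.* A nonzero integer functional on $\mathbb R^{n-1}$ corresponds to a nonconstant integer vector $c=(c_1,\dots,c_{n-1},0)$. Up to an additive constant, its values at the vertices of $P$ are $n-m$ times the numbers
$$\langle c,Te_i\rangle=(1-q)\,c_i+q\,(c_i-c_{i+1}).$$
Going around the cycle, we find $i$ with $c_i=\max c>c_{i+1}$ and $j$ with $c_j=\min c<c_{j+1}$. The $i$-th number exceeds the $j$-th by at least $(1-q)+2q=1+q$. For $c=e_1$ the numbers range exactly from $-q$ to $1$. Hence $P$ has width $(1+q)(n-m)$, and $mP$ has width $(2m-1)(n-m)$. ∎

## 3. Clearing denominators

**Lemma 3.** *Let $P\subset\mathbb R^k$ be a hollow polytope, and let $m$ be a positive integer such that $mP$ is a lattice polytope, of width $W$. For every $d\ge m(k+1)$ there is a hollow lattice $d$-polytope $Q$ of width $W$. If $P$ is a simplex, so is $Q$.*

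*Proof.* Dilate $P$ about an interior point by the largest factor that keeps it hollow. The resulting body $K\supseteq P$ has a lattice point on its boundary. After a lattice translation, this point is $0$. For $x\in\operatorname{int}P$ and $0<t\le1$, convexity gives $tx\in\operatorname{int}K$. Thus
$$tx\notin\mathbb Z^k\qquad\text{for all }x\in\operatorname{int}P,\ \ 0<t\le1.\tag{1}$$

Write $\mathbb R^d=(\mathbb R^k)^m\times\mathbb R^r$, where $r=d-mk\ge m$. Call the factors $\mathbb R^k$ *blocks*, and let $e_1,\dots,e_r$ be the unit vectors of $\mathbb R^r$. For $j\le m$ let $P_j$ be the copy of $mP$ in block $j$, and for $m<j\le r$ let $P_j=\{0\}$. Define the lattice polytope
$$Q=\operatorname{conv}\Big(\{0\}\cup\bigcup_{j=1}^r\,(P_j+We_j)\Big).$$

*Width.* Let $f\ne0$ be an integer functional. If $f$ is nonzero on block $j$, it varies by at least $W$ on $P_j+We_j$. If $f$ vanishes on all blocks, then $f(e_j)\ne0$ for some $j$, and $f$ takes the values $0$ and $Wf(e_j)$ on $Q$. The last coordinate varies by exactly $W$, so $Q$ has width $W$.

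In particular, $Q$ is $d$-dimensional, since otherwise some nonzero integer functional would be constant on it. If $P$ is a simplex, then $Q$ is the convex hull of $1+m(k+1)+(r-m)=d+1$ points, so it is a simplex.

*Hollowness.* An interior point $z$ of $Q$ is a convex combination of $0$ and the vertices of all the $P_j+We_j$, with every weight positive. For some $j\le m$, the total weight $t$ on the vertices of $P_j+We_j$ is at most $1/m$. Block $j$ of $z$ then equals $(mt)\,x$, where $x\in\operatorname{int}P$ and $0<mt\le1$. By (1), $z$ is not a lattice point. ∎

## 4. Proof of Theorem 1

Let $P$ be a hollow rational $k$-polytope, and let $N$ be a common denominator of its vertices. For large $d$, apply Lemma 3 with $m$ the largest multiple of $N$ such that $m(k+1)\le d$. Since $m/d\to1/(k+1)$, we get
$$\liminf_{d\to\infty}\frac{w_p(d)}d\ge\frac{\operatorname{width}P}{k+1},\quad\text{and the same for $w_s$ if $P$ is a simplex.}\tag{2}$$

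Every hollow convex body $K$ contains rational polytopes, necessarily hollow, of width arbitrarily close to its own. Indeed, shrink $K$ slightly about an interior point and take a rational polytope between the two bodies. Taking the supremum over $P$ in (2), and then letting $k\to\infty$, therefore gives
$$\liminf_d\frac{w_p(d)}d\ge\limsup_k\frac{w_c(k)}k,\qquad \liminf_d\frac{w_s(d)}d\ge\limsup_k\frac{w_s(k)}k .$$
Since $w_c\ge w_p\ge w_s$, the three limits exist and $L_c=L_p\ge L_s$.

Finally, (2) applied to the simplex of Lemma 2 gives $L_s\ge(2-1/m)(1-m/n)$. Let $n\to\infty$ and then $m\to\infty$. ∎

The case $m=2$ alone gives $3/2$, which already exceeds both constants of [CS]. The two lemmas also give the following bound in each dimension.

**Corollary 4.** *For all integers $n>m\ge2$ and $d\ge mn$ there is a hollow lattice $d$-simplex of width $(2m-1)(n-m)$.* ∎

Taking $m=\lfloor d^{1/3}\rfloor$ and $n=\lfloor d/m\rfloor$ gives $w_s(d)\ge2d-O(d^{2/3})$.

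Taking $(m,n,d)=(2,7,14)$ and $(2,138,404)$ gives width $15$ in dimension $14$ and width $408$ in dimension $404$. This is [CS, Theorem 1.3], with both examples now simplices.

*Remark.* If the factor $\mathbb R^r$ is omitted in Lemma 3, the same proof shows that $\operatorname{conv}(P_1\cup\dots\cup P_m)$ is a hollow lattice $mk$-polytope of width at least $W$. For $(m,n)=(2,5)$ this has dimension $8$ and width at least $9$. The smallest earlier hollow lattice polytope I know with width larger than its dimension has dimension $10$ [DKNS].

## 5. An extension to empty simplices

This section is not needed for Theorem 1. It couples the blocks cyclically, an idea of Sebő [S] that is applied to empty lattice simplices in [CS, Lemma 8.1]. Coupling through a lattice basis lets us start from an arbitrary hollow simplex.

We use one published fact: $w_e(d+1)\ge w_e(d)$ for all $d$ [DKNS, Theorem 1.2(1) in the arXiv version].

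**Theorem 5.** *Every hollow $k$-simplex $P$, with arbitrary real vertices, satisfies*
$$\liminf_{d\to\infty}\frac{w_e(d)}d\ge\frac{\operatorname{width}P}{k+1}.$$
*Consequently $\lim_{d\to\infty}w_e(d)/d=L_s\ge2$.*

*Proof.* The second statement follows from the first by taking the supremum over $P$, letting $k\to\infty$, and using $w_e\le w_s$.

To prove the first, translate $P$ as in Lemma 3 so that (1) holds. Fix $0<w<\operatorname{width}P$, a rational simplex $P'\subset\operatorname{int}P$ of width at least $w$, and an integer $H\ge w$. Put $n=k+1$ and
$$S=\operatorname{conv}\big(\{0\}\cup(P'\times\{H\})\big)=\operatorname{conv}(0,v_1,\dots,v_n)\subset\mathbb R^n .$$
By (1), the only lattice point of $S$ is $0$. A nonzero integer functional either varies by at least $w$ on $P'\times\{H\}$ or is a multiple of the last coordinate. So $S$ has width at least $w$.

The cone generated by $S$ contains a basis $b_1,\dots,b_n$ of $\mathbb Z^n$. To find one, take a primitive vector $b_1$ in the interior of the cone, extend it to a basis, and add large multiples of $b_1$ to the other basis vectors. Fix a positive integer $C$ with all $b_i\in CS$. Let $M>C$ be an integer with all $Mv_i\in\mathbb Z^n$, and put $m=M+C$.

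Index the blocks of $(\mathbb R^n)^m$ modulo $m$. Let $a_{ij}$ be the lattice vector with $Mv_i$ in block $j$, with $b_i$ in block $j+1$, and with zeros elsewhere. Let $E$ be the convex hull of $0$ and these $mn$ vectors.

*Width.* Let $f=(f_1,\dots,f_m)\ne0$ be an integer functional. Choose $j$ for which the length $\omega$ of $f_j(S)$ is largest, so that $\omega\ge w$. Set $v_0=b_0=0$. On $E$, the functional $f$ takes the values
$$Mf_j(v_i)+f_{j+1}(b_i),\qquad 0\le i\le n.$$
The first terms span an interval of length $M\omega$. The second terms lie in $f_{j+1}(CS)$, which has length at most $C\omega$. So $E$ has width at least $(M-C)w>0$. In particular, $E$ is full-dimensional and hence a simplex.

*Emptiness.* Let $z=\sum_{i,j}\lambda_{ij}a_{ij}$ be a nonzero lattice point of $E$, where $\lambda_{ij}\ge0$ and $\sum_{i,j}\lambda_{ij}\le1$. Put $t_j=\sum_i\lambda_{ij}$. Block $j$ of $z$ is
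$$z_j=M\sum_i\lambda_{ij}v_i+\sum_i\lambda_{i,j-1}b_i\ \in\ (Mt_j+Ct_{j-1})\,S .$$
These $m$ dilation factors have sum at most $M+C=m$. So some $z_j$ lies in $S$ and therefore equals $0$. All $v_i$ and $b_i$ have positive last coordinate, so $t_j=0$ for this $j$.

Since $z\ne0$, not all the $t_j$ vanish. Hence there is an index $\ell$ with $t_\ell=0<t_{\ell-1}$, and then $z_\ell=\sum_i\lambda_{i,\ell-1}b_i$. The $b_i$ form a lattice basis, so the $\lambda_{i,\ell-1}$ are integers. One of them must be $1$, so $z$ is a vertex of $E$.

We have shown that $w_e\big((M+C)n\big)\ge(M-C)w$ for all large multiples $M$ of a fixed integer. Monotonicity of $w_e$ gives $\liminf_d w_e(d)/d\ge w/n$. Now let $w\to\operatorname{width}P$. ∎

## Appendix: a hollow tetrahedron of width $2+\sqrt2$

This example [CS, Theorem 1.1] is no longer needed for the main theorem, but the same map $T$ produces it. Take $n=4$, $q=\sqrt2-1$ and
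$$U=\Big\{u\in\mathbb R^4:\ u_i\ge-\frac1{1-q^4}\text{ for all }i,\ \ \sum_i u_i=-\frac1{1-q}\Big\}.$$
Again $T(U)$ lies in the hyperplane $\sum_i x_i=-1$. By the width argument of Lemma 2, its width is
$$(1+q)\Big(\frac4{1-q^4}-\frac1{1-q}\Big)=\frac{3+2q+q^2}{1+q^2}=2+\sqrt2 .$$

For hollowness we follow [MSW]. Let $x=Tu$ be an integer vector with sum $-1$. Rotate the coordinates to start just after the first index at which the partial sum of $x$ is minimal. The new partial sums $s_1,s_2,s_3$ are then nonnegative, so
$$(1-q^4)u_4=x_4+qx_3+q^2x_2+q^3x_1=-1-(1-q)(s_3+qs_2+q^2s_1)\le-1 .$$
Thus $x$ is not an interior point of $T(U)$. ∎
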